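\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\age}{age}
\newcommand{\C}{\mathbf C}
\newcommand{\Fb}{\overline F}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[Affine Springer fibers for symmetric spaces]
{The dimension of affine Springer fibers for symmetric spaces and graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Fix a connected complex reductive group $G$ and an automorphism $\theta$ of
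$G$ of finite order $m$. Write $K$ for the identity component of $G^\theta$,
and $V$ for the eigenspace of $\theta$ in $\fg=\mathrm{Lie}(G)$ with
eigenvalue $\exp(2\pi\sqrt{-1}/m)$. With $F=\C((t))$ and $\mathcal
O=\C[[t]]$, each $\gamma\in V(F)$ has an affine Springer fiber
\begin{equation*}
X_\gamma=\{g\in K(F)/K(\mathcal O): g^{-1}\cdot\gamma\in V(\mathcal O)\}.
\end{equation*}
For $m=1$ these are the varieties introduced by Kazhdan and Lusztig
\cite{KL88}. For $m=2$ they are the affine Springer fibers of the symmetric
space $G/K$, whose analogues over finite fields compute relative orbital
integrals.

When $m=1$ and $\gamma\in\fg(\mathcal O)$ is regular semisimple over $F$,
Kazhdan and Lusztig conjectured, and Bezrukavnikov \cite{Bez96} proved, that
$2\dim X_\gamma=\sum_\alpha\val\alpha(\gamma)-c(\gamma)$. Here $\alpha$ runs
over the roots, and $c(\gamma)$ is the dimension of the centralizer of
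$\gamma$ minus its $F$-rank. The proof rests on the fact that the
\emph{regular locus}, where $g^{-1}\cdot\gamma$ has regular reduction modulo
$t$, has the same dimension as $X_\gamma$.

Much less has been known for $m>1$. Equivalued elements can be treated with
the pavings of Goresky, Kottwitz and MacPherson \cite{GKM06}. The regular
part of the Hitchin fibration of a symmetric pair is described by Hameister
and Morrissey \cite{HM24}. Pol\'ak \cite{Pol15}, working over a finite residue
field, raised the problem of finding $\dim X_\gamma$ whenever it is finite. He
solved it for the split elements of the pair $(GL_{2n},GL_n\times GL_n)$, and
conjectured a formula for the other regular semisimple elements of that pair.

In this paper we determine $\dim X_\gamma$ for every $(G,\theta)$ and every
semisimple $\gamma$, and we decide when $X_\gamma$ is empty. The answer is a
maximum over certain chains of $\mathfrak{sl}_2$-triples in $\fg$ (Theorem
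\ref{main}). It depends only on the root valuations and the monodromy of
$\gamma$ (Theorem \ref{bound}). We also find all the quasi-split symmetric
pairs for which the analogue of Bezrukavnikov's formula is true (Theorem
\ref{pairs}). There are very few: for most pairs $\dim X_\gamma$ exceeds the
dimension of the regular locus by arbitrarily large amounts.

The general statements need some preparation, so here we give two cases in
which the maximum can be evaluated. For $(GL_{2n},GL_n\times GL_n)$, let
$\gamma=\left[\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right]\in
V(\mathcal O)$ be regular semisimple, let $y_1,\dots,y_n$ be the eigenvalues
of $AB$, and let $b$ be the number of irreducible factors over $F$ of the
characteristic polynomial of $AB$. Then
\begin{equation}\label{polak}
\dim X_\gamma=\sum_{i<j}\val(y_i-y_j)-\frac{n-b}{2}.
\end{equation}
This settles Pol\'ak's conjecture for the residue field $\C$. His prediction is
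the first term, so it is correct when $b=n$ and has to be amended otherwise.

For $(GL_n,SO_n)$ the element $\gamma$ is a symmetric matrix, and $X_\gamma$
is the variety of self-dual lattices in $F^n$ that are stable under $\gamma$.
Its regular locus is discrete. Let $d(i)$ be the largest integer $d\ge0$ with
$d(d+1)/2\le i$, and put
\begin{equation}\label{kappan}
\kappa_n=\frac12\sum_{i=0}^{n-1}\bigl(i-d(i)\bigr),
\end{equation}
so that $\kappa_1,\dots,\kappa_6$ are $0,0,\frac12,1,2,\frac72$. If
$\gamma=\mathrm{diag}(x_1,\dots,x_n)$, with distinct $x_i\in\mathcal O$ and
with all $\val(x_i-x_j)$ even, then
\begin{equation}\label{symm}
\dim X_\gamma=\sum_{s=1}^{\infty}\sum_{C}\kappa_{|C|},
\end{equation}
where $C$ runs over the congruence classes of $x_1,\dots,x_n$ modulo $t^s$. In
particular, for $n\ge3$ the dimension is not a linear function of the root
valuations.

The proof of Theorem \ref{main} moves a point of the building in the direction
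given by an $\mathfrak{sl}_2$-triple, and passes to a centralizer when a
semisimple leading term appears. The first device is due to Waldspurger
\cite{Wal95} and DeBacker \cite{DeB02}, and the second to Kim and Murnaghan
\cite{KM03}. Tsai \cite[\S\S4, 6]{Tsa15} combined them to stratify ordinary
affine Springer fibers by iterated smooth fibrations, and our Lemmas
\ref{descent} and \ref{step} are graded versions of his construction. What we
add is the resulting dimension count and its analysis in Theorems
\ref{bound}--\ref{matrices}.

\section{Statements}
\subsection{Notation}
Lie algebras are denoted by the corresponding German letters, the adjoint
action by a dot, and centralizers by superscripts. The dimension of an
ind-variety is the supremum of the dimensions of its subvarieties, and
$\dim\emptyset=-\infty$. Put $\zeta(r)=\exp(2\pi\sqrt{-1}\,r)$. Let $\Fb$ be
the field of Puiseux series, $\Ob$ its valuation ring, and $\val(t)=1$. The
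Galois group of $\Fb/F$ is topologically generated by
$\sigma:t^r\mapsto\zeta(r)t^r$. We shall use Steinberg's theorem that
$H^1(F,H)$ is trivial for every connected linear group $H$ over $F$
\cite[Theorem 1.9]{Ste65}.

Let $\fl\subset\fg$ be a $\theta$-stable Levi subalgebra. A \emph{triple} in
$\fl$ will mean an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fl$ with $e\in V$
and $h\in\fk$; we allow $(0,0,0)$. As $h$ is the derivative of a cocharacter
$z\mapsto z^h$ of $K$, for rational $r$ we have elements $t^{rh}\in K(\Fb)$
and $\zeta(rh)=\exp(2\pi\sqrt{-1}\,rh)\in K$. For a space $E$ stable under
$\ad h$ we write $E_j$ for its part of weight $j$, and define $E_{<j}$ and
$E_{>j}$ accordingly.

\subsection{Normal form of $\gamma$}\label{normal}
Let $\fa\subset V$ be a Cartan subspace and let $\gamma\in V(F)$ be
semisimple. By \cite{Vin76} we can write
\begin{equation*}
\gamma=g\cdot a,\qquad g\in K(\Fb),\qquad a=\sum_r a_rt^r\in\fa(\Fb).
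\end{equation*}
We assume throughout that $a\in\fa(\Ob)$, since otherwise $X_\gamma$ is empty.

For $s\le\infty$ let $G_s$ be the centralizer in $G$ of all $a_r$ with $r\le
s$. It is a connected $\theta$-stable Levi subgroup, equal to $G$ when $s<0$.
Put $K_s=K\cap G_s$, $V_s=V\cap\fg_s$ and $M=K_\infty$. The groups $K_s$ need
not be connected. The \emph{jumps} of $\gamma$ are the finitely many $s>0$ at
which $G_s$ changes. They are the finite positive values of $\val\alpha(a)$,
for $\alpha$ a weight of $\fa$ in $\fg$.

We can, and do, choose $g$ so that
\begin{equation*}
w=\sigma(g)^{-1}g
\end{equation*}
is an element of finite order in $K=K(\C)$. Indeed $\sigma(g)^{-1}g$ carries
$a$ to $\sigma(a)$, and conjugate elements of a Cartan subspace are conjugate
under its normalizer \cite{Vin76}. Hence $\sigma(g)^{-1}g\in w M^\circ(\Fb)$
for some $w\in K$ that normalizes $M$ and has a power in $M^\circ$. The coset
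$wM^\circ$ contains an element of finite order, which we take for $w$.
Steinberg's theorem, applied to the twist of $M^\circ$ by $w$, now lets us
correct $g$ by an element of $M^\circ(\Fb)$.

We call $(a,w)$ a \emph{normal form} of $\gamma$. We have $w\cdot
a_r=\zeta(r)a_r$, so $w$ normalizes each $K_s$. The centralizer of $\gamma$ in
$K_F$ is the twist of $M$ by $w$. When $M^\circ$ is a torus we put
$c(\gamma)=\dim\fm-\dim\fm^w$.

\subsection{Chains}\label{chains}
Consider rational numbers $0=s_0<s_1<\dots<s_k$, among which all the jumps
occur, and for each $i$ a triple $(e_i,h_i,f_i)$ in $\fg_{s_i}$. Put
\begin{equation*}
\epsilon_i=s_{i+1}-s_i,\qquad \tau_0=1,\qquad
\tau_{i+1}=\tau_i\,\zeta(\epsilon_ih_i/2).
\end{equation*}
These data form a \emph{chain} for $\gamma$ if
\begin{itemize}
\item[(C1)] $\tau_i\cdot h_i=h_i$ and $\tau_i\cdot e_i=\zeta(s_i)e_i$ for all
$i$;
\item[(C2)] $a_{s_{i+1}}+e_{i+1}\in e_i+(V_{s_i})_{<2}$ for $i<k$, the weights
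being those of $h_i$;
\item[(C3)] $e_k=0$ and $\tau_k\in wM^\circ$.
\end{itemize}
Each $\tau_i$ then has finite order, and lies in $wK_{s_i}$ by (C3).

\subsection{The weight of a chain}\label{weight}
The centralizer $W_i=\fk_{s_i}^{e_i}$ has a basis of common eigenvectors $v$
of $\tau_i$ and $h_i$. Write $\tau_i\cdot v=\zeta(\phi(v))v$ with
$0\le\phi(v)<1$, and $[h_i,v]=j(v)v$; note that $j(v)\ge0$. The \emph{weight}
of the chain $\mathbf c$ is
\begin{equation}\label{wt}
\wt(\mathbf c)=\sum_{i=0}^{k-1}\ \sum_{v}
\Bigl\lfloor\phi(v)+\frac{\epsilon_i\,j(v)}2\Bigr\rfloor,
\end{equation}
the inner sum being over the chosen basis of $W_i$.

A chain can be subdivided at any rational $s\in(s_i,s_{i+1})$ by repeating the
$i$-th triple. Condition (C2) holds at $s$ because $a_s$ is central in
$\fg_{s_i}$ and so has weight $0$. Subdivision does not change \eqref{wt}.

\begin{theorem}\label{main}
Let $\gamma$ be as in \ref{normal}. Then $X_\gamma$ is non-empty if and only
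if there is a chain for $\gamma$. Suppose that this is so. If $M^\circ$ is not
a torus, then $X_\gamma$ has infinite dimension. If $M^\circ$ is a torus, then
\begin{equation*}
\dim X_\gamma=\max_{\mathbf c}\wt(\mathbf c),
\end{equation*}
where $\mathbf c$ runs over the chains for $\gamma$.
\end{theorem}

The proof computes this maximum by a recursion of finite length, with finitely
many choices at each step.

\subsection{Dependence on root valuations}
For a triple $(e,h,f)$ in a $\theta$-stable Levi subalgebra $\fl$ put
\begin{equation*}
\ell(e)=\tfrac12\tr\bigl(\ad h\mid(\fl\cap\fk)^e\bigr),
\end{equation*}
and let $\kappa(\fl)$ be the largest value of $\ell(e)$. Only finitely many
nilpotent orbits are involved in this maximum.

\begin{theorem}\label{bound}
Assume that $M^\circ$ is a torus.
\begin{itemize}
\item[(a)] We have
\begin{equation*}
\dim X_\gamma\le\int_0^\infty\kappa(\fg_s)\,ds-\frac{c(\gamma)}2.
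\end{equation*}
\item[(b)] Suppose that $\gamma'$ has a normal form $(a',w)$ with the same $w$,
and that $\val\alpha(a')=\val\alpha(a)$ for all weights $\alpha$ of $\fa$ in
$\fg$. Then $\dim X_{\gamma'}=\dim X_\gamma$.
\end{itemize}
\end{theorem}

\subsection{Symmetric pairs}
Now let $m=2$. By Theorem \ref{main}, the non-empty fibers of regular
semisimple elements of $V(F)$ have finite dimension exactly when the
centralizer of $\fa$ in $\fk$ is abelian, that is, when the pair is
\emph{quasi-split}. Assume this, and let $\gamma$ be regular semisimple; it is
then regular in $\fg(F)$ as well. Let $m_\beta$ be the multiplicity of a
restricted root $\beta$, with $m_{2\beta}=0$ if $2\beta$ is not a root. Put
\begin{equation*}
\delta(\gamma)=\frac12\Bigl(\sum_\beta(m_\beta+m_{2\beta}-1)\val\beta(a)
-c(\gamma)\Bigr),
\end{equation*}
the sum being over all indivisible restricted roots.

\begin{theorem}\label{pairs}
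Let $(G,K)$ be a quasi-split symmetric pair, and let $\gamma$ be regular
semisimple with $a\in\fa(\Ob)$.
\begin{itemize}
\item[(a)] The regular locus of $X_\gamma$, if non-empty, has dimension
$\delta(\gamma)$.
\item[(b)] Suppose that $(G,K)$ is $(K\times K,K)$, or $(GL_{p+q},GL_p\times
GL_q)$ with $|p-q|\le1$. Then the regular locus is non-empty and $\dim
X_\gamma=\delta(\gamma)$.
\item[(c)] If $\gamma=b+t^{2N}b'$, where $N$ is a positive integer, $b\in\fa$,
and $b'\in\fa$ is regular, then $\dim X_\gamma=2N\kappa(\fg^b)$.
\item[(d)] Suppose that $\fg$ is simple and that $(\fg,\fk)$ is not isomorphic
to a pair $(\mathfrak{sl}_{p+q},\mathfrak
s(\mathfrak{gl}_p\times\mathfrak{gl}_q))$. Then $\dim X_\gamma-\delta(\gamma)$
takes arbitrarily large values.
\end{itemize}
\end{theorem}

The first case of (b) is Bezrukavnikov's theorem. For $p=q=n$ the restricted
roots are $\pm x_i\pm x_j$, of multiplicity $2$, and $\pm2x_i$, of
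multiplicity $1$. In the notation of the introduction $y_i=x_i^2$ and
$c(\gamma)=n-b$, so that (b) gives \eqref{polak}.

\subsection{Symmetric matrices}
Let $G=GL_n$ and $K=SO_n$, and let $\gamma$ be a symmetric matrix over $F$
with distinct eigenvalues $x_1,\dots,x_n\in\Ob$. For $s\ge0$ let $\mathcal
C_s$ be the partition of $\{1,\dots,n\}$ defined by the equivalence relation
$\val(x_i-x_j)>s$.

\begin{theorem}\label{matrices}
With $\kappa_n$ as in \eqref{kappan}, we have
\begin{equation*}
\dim X_\gamma\le\int_0^\infty\sum_{C\in\mathcal C_s}\kappa_{|C|}\,ds.
\end{equation*}
Equality holds if $\gamma$ is diagonal and $\val(x_i-x_j)$ is even for all
$i\ne j$.
\end{theorem}

This contains \eqref{symm}. It also shows that for every $\gamma$ the bound
becomes an equality after a suitable finite extension of $F$.

\section{Proofs}
\subsection{Review of graded nilpotent elements}\label{review}
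Let $\tau\in wK_r$ have finite order. We write $\fk_r(\tau,s)$ and
$V_r(\tau,s)$ for the eigenspaces of $\tau$ in $\fk_r$ and $V_r$ with
eigenvalue $\zeta(s)$, and $H_r(\tau)$ for the identity component of
$K_r^\tau$. Fix a rational $s$, and abbreviate $H=H_r(\tau)$ and
$E=V_r(\tau,s)$.

The joint eigenspaces of $(\theta,\tau)$ in $\fg_r$ with eigenvalues
$(\zeta(i/m),\zeta(is))$, $i\in\mathbf Z$, add up to a cyclically graded
reductive Lie algebra, whose pieces of degrees $0$ and $1$ are $\fh$ and $E$.
Thus the following results of \cite{Vin76} apply. The space $E$ is stable
under Jordan decomposition. Each nilpotent $e\in E$ belongs to a triple with
$h\in\fh$. A conjugacy class of $\fg_r$ meets $E$ in finitely many $H$-orbits.
Each fiber of $E\to E/\!/H$ consists of finitely many orbits, and the
semisimple parts of its elements form its unique closed orbit.

Fix a triple with $e\in E$ and $h\in\fh$. Let $L$ be the centralizer of $h$ in
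$H$, and let $Q^+$ and $Q^-$ be the parabolic subgroups of $H$ with Lie
algebras $\fh_0+\fh_{>0}$ and $\fh_0+\fh_{<0}$. The map $\ad e:\fh_j\to
E_{j+2}$ is onto for $j\ge0$. Hence $L\cdot e$ is open in $E_2$, and
$Q^+\cdot e=L\cdot e+E_{>2}$. Since the stabilizer of $e$ lies in $Q^+$, the
map
\begin{equation}\label{plus}
H\times^{Q^+}(L\cdot e+E_{>2})\longrightarrow H\cdot e
\end{equation}
is bijective.

For $\xi\in e+E_{<2}$, induction on the weight gives
$[\fh_{>0},\xi]+E_2+E_{<2}=E$. Therefore
\begin{equation}\label{minus}
H\times^{Q^-}(L\cdot e+E_{<2})\longrightarrow E
\end{equation}
is smooth, of relative dimension $\dim\fh_{>0}-\dim E_{>2}=\dim\fh^e_{>0}$.
Its image $H\cdot(e+E_{<2})$ is open and stable under non-zero scalars.
Finally, for $\xi\in e+E_{<2}$ we have
\begin{equation}\label{limit}
e=\lim_{z\to\infty}z^{-2}\,(z^h\cdot\xi).
\end{equation}
As $z^h$ commutes with $\tau$, semicontinuity yields
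\begin{equation}\label{semi}
\dim\fk_r(\tau,q)^\xi\le\dim\fk_r(\tau,q)^e\qquad\text{for all }q.
\end{equation}

\subsection{Twisted fibers}
For $\tau\in wK_r$ of finite order let
\begin{equation*}
\mathcal F_r(\tau)=\{y\in K_r(\Fb):\sigma(y)^{-1}wy=\tau\}.
\end{equation*}
If non-empty, this is a right torsor under the twisted loop group consisting
of all $z\in K_r(\Fb)$ with $\sigma(z)=\tau z\tau^{-1}$. That group has the
parahoric subgroup
\begin{equation*}
P_r(\tau)=H_r(\tau)\ltimes P_r^+(\tau),\qquad
P_r^+(\tau)=\exp\Bigl(\prod_{q>0}\fk_r(\tau,q)t^q\Bigr),
\end{equation*}
and $\mathcal F_r(\tau)/P_r(\tau)$ is a finite union of partial affine flag
varieties.

Put $a_{\ge s}=\sum_{q\ge s}a_qt^q$, and define $a_{>s}$ similarly. For
$y\in\mathcal F_r(\tau)$ the coefficient of $t^q$ in $y^{-1}\cdot a_{\ge s}$
lies in $V_r(\tau,q)$. Given $\xi\in V_r(\tau,s)$, consider the locally closed
set
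\begin{equation*}
Y_r(s,\tau,\xi)=\{y\in\mathcal F_r(\tau)/P_r(\tau):
y^{-1}\cdot a_{\ge s}\in t^s\,H_r(\tau)\cdot\xi+\cdots\},
\end{equation*}
where the dots stand for terms of higher order in $t$. Right translation shows
that its dimension is unchanged when the pair $(\tau,\xi)$ is conjugated by an
element of $K_r$.

If $Y_r(s,\tau,\xi)$ is non-empty, the $K_r$-invariant polynomials on $V_r$
take the same values at $\xi$ and $a_s$. The semisimple part of $\xi$ is then
$K_r$-conjugate to $a_s$. By \ref{review}, this leaves only finitely many
possibilities for the orbit $H_r(\tau)\cdot\xi$.

Left translation by $g^{-1}$ identifies $K(F)$ with $\mathcal F_{-1}(1)$, and
gives a finite decomposition
\begin{equation}\label{start}
X_\gamma\cong\coprod_{\xi\in K\backslash V}Y_{-1}(0,1,\xi).
\end{equation}
For $\tau\in wK_s$ of finite order and nilpotent $e\in V_s(\tau,s)$ we put
\begin{equation*}
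D(s,\tau,e)=\dim Y_s(s,\tau,a_s+e).
\end{equation*}

\subsection{Passage to a centralizer}
\begin{lemma}\label{descent}
Let $r<s$, and suppose that $G_r$ centralizes $a_q$ for all $q<s$. Let
$\tau\in wK_r$ have finite order, and let $\xi\in V_r(\tau,s)$ have Jordan
decomposition $a_s+e$. Then $\tau\in wK_s$ and $\dim
Y_r(s,\tau,\xi)=D(s,\tau,e)$.
\end{lemma}

\begin{proof}
The group $K_s$ is the centralizer of $a_s$ in $K_r$. Both $\tau$ and $w$
multiply $a_s$ by $\zeta(s)$, so $\tau\in wK_s$. The natural map
$Y_s(s,\tau,\xi)\to Y_r(s,\tau,\xi)$ has finite fibers, because $P_s(\tau)$ has
finite index in $P_r(\tau)\cap K_s(\Fb)$. It suffices to show that it is onto.

Represent a point of the target by $y$ with $y^{-1}\cdot a_{\ge
s}=t^s\xi+\cdots$. We have $\fg_r=\fg_s\oplus[a_s,\fg_r]$, and $\ad\xi$ is
invertible on the second summand. It therefore maps
$\fk_r(\tau,q)\cap[a_s,\fg_r]$ onto $V_r(\tau,s+q)\cap[a_s,\fg_r]$ for every
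$q$. By successive approximation we can multiply $y$ by an element of
$P_r^+(\tau)$ so that
\begin{equation*}
y^{-1}\cdot(a_s+b_0)=a_s+b,\qquad b_0=t^{-s}a_{>s},
\end{equation*}
where $b\in V_s(\Ob)$ has reduction $e$.

Choose a faithful representation of $G$. The operators $b$ and $b_0$ commute
with $a_s$, and their eigenvalues have positive valuation. So the eigenspace
of $a_s$ for $x\in\C$ is the sum of the generalized eigenspaces of $a_s+b$ for
the eigenvalues that reduce to $x$, and the same holds with $b_0$ in place of
$b$. Hence $y$ commutes with $a_s$, that is, $y\in\mathcal F_s(\tau)$.
\end{proof}

\subsection{Moving along a triple}
Let $\tau\in wK_s$ have finite order, and let $(e,h,f)$ be a triple in $\fg_s$
with $e\in V_s(\tau,s)$ and $\tau\cdot h=h$. Call a rational number $\eta>0$
\emph{critical} if one of the following holds:
\begin{itemize}
\item $a_{s+\eta}\ne0$;
\item $\tau\zeta(\eta h/2)$ fixes a non-zero vector in $\fk_s$ of weight $\ne0$;
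\item $\tau\zeta(\eta h/2)$ acts by $\zeta(s+\eta)$ on a non-zero vector in
$V_s$ of weight $\ne2$.
\end{itemize}
A bounded interval contains only finitely many critical numbers.

\begin{lemma}\label{step}
Let $\epsilon>0$ be rational, with no critical number in $(0,\epsilon)$. Put
$s'=s+\epsilon$, $\tau'=\tau\zeta(\epsilon h/2)$ and $E'=V_s(\tau',s')$. Then
\begin{equation*}
D(s,\tau,e)=\sum_v\Bigl\lfloor\phi(v)+\frac{\epsilon\,j(v)}2\Bigr\rfloor
+\max_{\xi\in e+E'_{<2}}\dim Y_s(s',\tau',\xi),
\end{equation*}
where $v$ runs over a basis of $\fk_s^e$ as in \ref{weight}.
\end{lemma}

\begin{proof}
Put $H=H_s(\tau)$, $H'=H_s(\tau')$ and $E=V_s(\tau,s)$. The element $h$ has the
same centralizer $L$ in $H$ and in $H'$, and $E_2=E'_2$. Let $I\subset
P_s(\tau)$ be the inverse image of $Q^+\subset H$, and let $I'\subset
P_s(\tau')$ be the inverse image of $Q^-\subset H'$. Define
\begin{align*}
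Z&=\{y\in\mathcal F_s(\tau)/I:
y^{-1}\cdot a_{>s}\in t^s(L\cdot e+E_{>2})+\cdots\},\\
Z'&=\{y\in\mathcal F_s(\tau')/I':
y^{-1}\cdot a_{>s}\in t^{s'}(L\cdot e+E'_{<2})+\cdots\}.
\end{align*}

The map $y\mapsto yt^{-\epsilon h/2}$ is a bijection from $\mathcal F_s(\tau)$
to $\mathcal F_s(\tau')$. We claim that it identifies $Z$ with $Z'$.
Conjugation by $t^{\epsilon h/2}$ sends a monomial $vt^q$, with $v$ of weight
$j$, to $vt^{q'}$, where $q'=q+\epsilon j/2$. First let $v\in\fk_s(\tau,q)$.
The linear function $q+\eta j/2$ of $\eta$ either is identically zero, which
happens for the monomials in $\mathrm{Lie}(L)$, or has no zero in
$(0,\epsilon)$. Reading off its sign near the two ends of this interval, we
get
\begin{equation*}
(q>0,\text{ or }q=0\text{ and }j>0)\iff
(q'>0,\text{ or }q'=0\text{ and }j<0).
\end{equation*}
The two sides describe the pro-unipotent radicals of $I$ and $I'$. So
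conjugation by $t^{\epsilon h/2}$ carries $I$ onto $I'$. Next let $v\in
V_s(\tau,q)$. The function $q-s+\eta(j-2)/2$ is identically zero for the
monomials in $t^sE_2$, and otherwise has no zero in $(0,\epsilon)$. Hence
\begin{equation*}
(q>s,\text{ or }q=s\text{ and }j>2)\iff
(q'>s',\text{ or }q'=s'\text{ and }j<2).
\end{equation*}
This proves the claim.

Since $K_s$ fixes $a_s$, the bijectivity of \eqref{plus} shows that $Z$ maps
bijectively onto $Y_s(s,\tau,a_s+e)$. On the other hand $a_{>s}=a_{\ge s'}$.
So the image of $Z'$ in $\mathcal F_s(\tau')/P_s(\tau')$ is the finite union
of the sets $Y_s(s',\tau',\xi)$ with $\xi\in e+E'_{<2}$. Its fibers are fibers
of the map \eqref{minus} for $(H',E')$, and all have dimension
$\dim(\fh')^e_{>0}$.

Finally, $\lfloor\phi(v)+\epsilon j(v)/2\rfloor$ is zero if $j(v)=0$. If
$j(v)>0$ it counts the $\eta\in(0,\epsilon]$ for which $\tau\zeta(\eta h/2)$
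fixes $v$, and only $\eta=\epsilon$ can occur. The sum over $v$ therefore
equals $\dim(\fh')^e_{>0}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $s_*$ be the largest jump, or $0$ if there is none. Suppose first that
$s\ge s_*$. Then $K_s=M$ fixes all the $a_r$. So $Y_s(s,\tau,a_s+e)$ is empty
for $e\ne0$, and equals $\mathcal F_s(\tau)/P_s(\tau)$ for $e=0$. From
$M(\Fb)=M^\circ(\Fb)M$ and Steinberg's theorem we see that $\mathcal
F_s(\tau)$ is non-empty exactly when $\tau$ is $M$-conjugate to an element of
$wM^\circ$. In that case $D(s,\tau,0)=D_\infty$, where $D_\infty=0$ if
$M^\circ$ is a torus and $D_\infty=\infty$ otherwise.

Let $\mathbf c$ be a chain. Subdivide it until Lemma \ref{step} applies to
each step. By (C2) we may take $\xi=a_{s_{i+1}}+e_{i+1}$ in that lemma, and
then apply Lemma \ref{descent}. Together with \eqref{start} this gives
\begin{equation*}
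\dim X_\gamma\ge D(0,1,e_0)\ge\wt(\mathbf c)+D_\infty.
\end{equation*}

Conversely, suppose that $X_\gamma$ is non-empty. We shall construct a chain
for which equality holds. By \eqref{start} and Lemma \ref{descent} there is a
triple in $\fg_0$ with $\dim X_\gamma=D(0,1,e_0)$. Suppose that the terms up to
index $i$ have been constructed, and that $s_i<s_*$. Let $\epsilon_i$ be the
least critical number for the $i$-th term in $(0,s_*-s_i)$, or $s_*-s_i$ if
there is none. Choose $\xi$ achieving the maximum in Lemma \ref{step}.
Conjugating $\xi$ and all the earlier triples by one element of $K_{s_i}$, we
may assume that $\xi$ has Jordan decomposition $a_{s_{i+1}}+e_{i+1}$. This does
not disturb (C1), (C2) or the numbers $D$, because $K_{s_i}$ fixes $a_r$ for
$r\le s_i$. Complete $e_{i+1}$ to a triple satisfying (C1). By the two lemmas,
$D(s_i,\tau_i,e_i)$ is the sum of $D(s_{i+1},\tau_{i+1},e_{i+1})$ and the
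$i$-th term of \eqref{wt}.

We must arrange that $s_*$ is reached in finitely many steps. By \eqref{semi}
we have $\dim W_{i+1}\le\dim W_i$. Suppose that equality holds and that
$s_{i+1}$ is not a jump. Then $a_{s_{i+1}}$ is central in $\fg_{s_i}$, so
\eqref{limit} and \eqref{semi} apply to $e_{i+1}$ itself. They show that the
orbit of $e_i$ under $H_{s_i}(\tau_{i+1})$ lies in the closure of the orbit of
$e_{i+1}$ (which is stable under scaling), and has the same dimension. The two
orbits thus coincide, and in this case we keep the $i$-th triple unchanged.
With this convention the triple changes only finitely often. While it stays
the same, the times $s_i$ run through a set with no accumulation point. So
$s_k=s_*$ for some $k$.

No jump has been skipped, since $a_s\ne0$ at a jump. By the first paragraph
$e_k=0$, and after conjugating everything by an element of $M$ we have
$\tau_k\in wM^\circ$. We have obtained a chain with $\dim X_\gamma=\wt(\mathbf
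c)+D_\infty$, and the theorem is proved.

The same argument applies to each piece of \eqref{start}. Thus, when $M^\circ$
is a torus, $\dim Y_{-1}(0,1,\xi)$ is the largest weight of a chain with
$a_0+e_0\in K\cdot\xi$.

\subsection{Proof of Theorem \ref{bound}(a)}
If $\tau$ acts on a space $W$ with eigenvalues $\zeta(\phi_1),\zeta(\phi_2),
\dots$, where $0\le\phi_j<1$, put $\age_\tau(W)=\sum\phi_j$. The fractional
part of $\phi(v)+\epsilon_ij(v)/2$ is the exponent of $\tau_{i+1}$ on $v$.
Hence the $i$-th term of \eqref{wt} equals
\begin{equation*}
\epsilon_i\ell(e_i)+\age_{\tau_i}(W_i)-\age_{\tau_{i+1}}(W_i),
\end{equation*}
with $\ell(e_i)$ computed in $\fg_{s_i}$. We have $\age_{\tau_0}(W_0)=0$. Also
$W_k=\fm$, on which $\tau_k$ acts as $w$. This action preserves the
cocharacter lattice of $M^\circ$, so its eigenvalues are stable under
inversion, and $\age_{\tau_k}(W_k)=c(\gamma)/2$. Summing over $i$, we find
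\begin{equation}\label{ages}
\wt(\mathbf c)=\sum_{i<k}\epsilon_i\ell(e_i)-\frac{c(\gamma)}2
-\sum_{i<k}\bigl(\age_{\tau_{i+1}}(W_i)-\age_{\tau_{i+1}}(W_{i+1})\bigr).
\end{equation}

Now $W_{i+1}$ is the centralizer of $a_{s_{i+1}}+e_{i+1}$ in $\fk_{s_i}$. By
(C2) and \eqref{semi}, each eigenvalue of $\tau_{i+1}$ occurs in $W_{i+1}$ at
most as often as in $W_i$. So every term of the last sum in \eqref{ages} is
non-negative, and it vanishes if $\dim W_{i+1}=\dim W_i$. Since
$\ell(e_i)\le\kappa(\fg_s)$ for $s_i\le s<s_{i+1}$, the bound follows from
Theorem \ref{main}.

\subsection{Proof of Theorem \ref{bound}(b)}
The elements $a$ and $a'$ define the same groups $G_s$. By symmetry it is
enough to turn a chain for $\gamma$ into a chain for $\gamma'$ of the same
weight. Only (C2) is in question, and only when $s=s_{i+1}$ is a jump, since
otherwise $a_s$ and $a'_s$ are central in $\fg_{s_i}$.

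Put $H=H_{s_i}(\tau_{i+1})$, $E=V_{s_i}(\tau_{i+1},s)$, $e=e_i$, $n=e_{i+1}$ and
$\Omega=H\cdot(e+E_{<2})$. We shall prove that $a'_s+n\in\Omega$. Conjugating
the triples with indices $0,\dots,i$ by a suitable element of $H$ then gives
(C2) for $a'$ at this step. Such a conjugation fixes $\tau_{i+1}$, and fixes
$a_r$ and $a'_r$ for $r\le s_i$. It therefore affects neither the weight nor
any of the other conditions, and we can treat the jumps one at a time.

Let $\fl=\fg_s$, let $\fz$ be the intersection of $E$ with the center of
$\fl$, and let $\fz^\circ\subset\fz$ be the open set of elements whose
centralizer in $\fg_{s_i}$ is $\fl$. Both $a_s$ and $a'_s$ lie in $\fz^\circ$.
Let $J\subset\fz\times E$ be the closure of
\begin{equation*}
\{(b,x\cdot(b+n)):b\in\fz^\circ,\ x\in H\}.
\end{equation*}
It is irreducible. It is also a cone, since $z^{h_{i+1}}$ fixes $\fz$ and
rescales $n$.

The orbits $H\cdot(b+n)$, $b\in\fz^\circ$, all have the same dimension $o$. Any
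fiber $J_b$ of $J\to\fz$ is a union of orbits of dimension at most $o$, and
lies in one fiber of $E\to E/\!/H$. This union is finite, so $\dim J_b\le o$.
It follows that all components of all fibers have dimension $o$. As $\fz$ is
smooth, Chevalley's criterion \cite[14.4.4]{EGA} shows that $J\to\fz$ is an
open map. Applying \eqref{limit} to $a_s+n$ gives $(0,e)\in J$. The image of
$J\cap(\fz\times\Omega)$ in $\fz$ is thus an open set that contains $0$ and is
stable under scaling. So it is all of $\fz$, and $J_b$ meets $\Omega$ for
every $b$.

Since $\Omega$ is open and $H$-stable, it remains to show that $J_b$ lies in
the closure of $H\cdot(b+n)$ when $b\in\fz^\circ$. Let $v\in J_b$. In the
classical topology $v$ is a limit of elements $v_j=x_j\cdot(b_j+n)$, with
$x_j\in H$ and $b_j\to b$ in $\fz^\circ$. After conjugation we may assume that
the semisimple part of $v$ is $b$. Then $v\in\fl$, and $\ad v$ is invertible on
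$\fg_{s_i}/\fl$. So $H\times(E\cap\fl)\to E$ is a submersion at $(1,v)$, and
we may change the $x_j$ so that $v_j\in\fl$.

For large $j$ the map $\ad v_j$ is invertible on $\fg_{s_i}/\fl$ too. The
centralizer $x_j\cdot\fl$ of the semisimple part of $v_j$ is then contained in
$\fl$, so $x_j$ normalizes $\fl$. The normalizer acts on the center of $\fl$
through a finite group, and on a subsequence all $x_j$ act by the same element
$\nu$. Projecting $v_j\to v$ to the center of $\fl$ gives $\nu b=b$. Hence
$x_j$ centralizes $b$, so it lies in $G_s$ and fixes $b_j$. Thus
$x_j\cdot(b+n)=v_j+b-b_j$ tends to $v$, as required.

\subsection{Proof of Theorem \ref{pairs}(a)}
We use the following results of Kostant and Rallis \cite{KR71}. The difference
$\dim\fk^x-\dim V^x$ is the same for all $x\in V$. For a triple with $e$
regular, $f+V^e$ consists of regular elements and maps isomorphically onto
$V/\!/K$, which is the quotient of $\fa$ by the little Weyl group. These facts
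also apply to each $\fg_s$, which contains the Cartan subalgebra $\fm+\fa$. In
particular $x\in V_s$ is regular in $\fg_s$ if and only if
$\dim\fk_s^x=\dim\fm$.

Let $e\in V_s$ be regular nilpotent in $\fg_s$. Half the trace of $\ad h$ on
$\fg_s^e$ is the number of positive roots of $\fg_s$. The weights $j$ of $V_s^e$
are such that the numbers $j/2+1$ are the degrees of the little Weyl group of
$\fg_s$. So half the trace of $\ad h$ on $V_s^e$ is the number of reflections
in that group. Subtracting, we get
\begin{equation}\label{ellreg}
\ell(e)=\frac12\sum_{\val\beta(a)>s}(m_\beta+m_{2\beta}-1),
\end{equation}
the sum being over indivisible restricted roots.

By the last paragraph of \ref{proofmain}, we must consider the chains with
$a_0+e_0$ regular. For such a chain $\dim W_0=\dim\fm=\dim W_k$, so all the
$W_i$ have this dimension. Each $e_i$ is then regular in $\fg_{s_i}$, and the
last sum in \eqref{ages} vanishes. Integrating \eqref{ellreg} over $s$ shows
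that the weight is $\delta(\gamma)$.

\subsection{Proof of Theorem \ref{pairs}(b)}
The Kostant--Rallis section gives an element of $V(\mathcal O)$ with regular
reduction and with the same invariants as $\gamma$. It is conjugate to
$\gamma$ under $K(\Fb)$. For the pairs in question $M$ is connected, so the two
elements are conjugate under $K(F)$ by Steinberg's theorem. Thus the regular
locus is non-empty, and $\dim X_\gamma\ge\delta(\gamma)$ by (a).

By Theorem \ref{bound}(a) and \eqref{ellreg}, it remains to see that in each
$\fg_s$ the function $\ell$ is largest at a regular nilpotent element. The pair
$(\fg_s,\fk_s)$ is a product of pairs of the two kinds in the statement. For
the first kind $\ell(e)$ is half the dimension of the orbit of $e$, and the
assertion is clear.

So consider $(GL_N,GL_p\times GL_q)$, with $N=p+q$ and $\nu=p-q\in\{0,1\}$. Give
$\C^p$ the sign $+$ and $\C^q$ the sign $-$. Under a triple, $\C^N$ is a sum
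of graded irreducible modules $S_i$. Let $\lambda_i=\dim S_i$, and let $\eta_i$
be the sign of a highest weight vector of $S_i$. For $1\le k\le\max\lambda_i$
put
\begin{equation*}
\lambda'_k=\#\{i:\lambda_i\ge k\},\qquad
o_k=\sum_{\lambda_i\ge k,\ \lambda_i\text{ odd}}\eta_i,\qquad
o'_k=\sum_{\lambda_i\ge k,\ \lambda_i\text{ even}}\eta_i.
\end{equation*}
Note that $o_1=\nu$. We have
\begin{equation*}
4\ell(e)=\tr(\ad h\mid\fg^e)+\tr(\theta\ad h\mid\fg^e),
\end{equation*}
and the first trace is $\dim\fg-\dim\fg^e=N^2-\sum_k(\lambda'_k)^2$.

To find the second, write $\fg^e=\bigoplus_{i,j}\mathrm{Hom}_e(S_j,S_i)$. Put
$\mu=\min(\lambda_i,\lambda_j)$. The summand indexed by $(i,j)$ has the weights
$|\lambda_i-\lambda_j|+2l$, $0\le l<\mu$, on which $\theta$ acts with
alternating signs. The vector with $l=0$ is an injection if
$\lambda_i\ge\lambda_j$, and then its sign is $\eta_i\eta_j$. Otherwise it is a
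surjection, with sign $(-1)^{\lambda_i-\lambda_j}\eta_i\eta_j$. So the
summands $(i,j)$ and $(j,i)$ cancel when $\lambda_i$ and $\lambda_j$ have
different parities. The summand $(i,j)$ contributes $-\eta_i\eta_j\mu$ when
both are even, and $\eta_i\eta_j(\lambda_i+\lambda_j-1-\mu)$ when both are
odd. Adding these up gives
\begin{equation*}
4\ell(e)=N^2-\nu^2-\sum_kB_k,\qquad
B_k=(\lambda'_k)^2+o_k^2+(o'_k)^2-2\nu o_k.
\end{equation*}
If $\nu=0$, then $B_k\ge2\lambda'_k$: this is clear for $\lambda'_k\ge2$, and
$B_k=2$ for $\lambda'_k=1$. Thus $\sum B_k\ge2N$. If $\nu=1$, then
$B_k=((\lambda'_k)^2-1)+(o_k-1)^2+(o'_k)^2\ge0$. In both cases equality holds
when $e$ has a single Jordan block, which proves (b).

\subsection{Proof of the rest of Theorem \ref{pairs}}
For $\gamma=b+t^{2N}b'$ we have the normal form $(\gamma,1)$. Here $\fg_s=\fg^b$
for $0\le s<2N$, and $\fg_s$ is abelian for $s\ge2N$. Theorem \ref{bound}(a)
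gives $\dim X_\gamma\le2N\kappa(\fg^b)$.

Choose a triple in $\fg^b$ with $\ell(e)=\kappa(\fg^b)$. The set
$K_0^\circ\cdot(e+(V_0)_{<2})$ is open in $V_0$, so it contains regular
semisimple elements of $\fg$, and hence a regular element of $\fa$. By Theorem
\ref{bound}(b) we may take $b'$ to be this element. After conjugating the
triple we have $b'\in e+(V_0)_{<2}$. Then $s_0=0$, $s_1=2N$, $e_0=e$, $e_1=0$
define a chain, with $\tau_1=\zeta(Nh)=1$. Its weight is $2N\ell(e)$, which
proves (c).

By the classification of quasi-split involutions, a pair as in (d) is split of
rank at least $2$, or corresponds to $\mathfrak{so}(n,n+2)$ with $n\ge3$, or
to $E_{6(2)}$. In the first case put $b=0$. In the other two the restricted
root system is $B_n$ or $F_4$, and the long roots have multiplicity $1$. We
then choose $b\in\fa$ general among the elements killed by two adjacent long
simple roots. In all cases the derived algebra of $\fl=\fg^b$ is simple of rank
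at least $2$, and $\theta$ is split on it. Hence $\delta(b+t^{2N}b')=0$, and by
(c) it suffices to show that $\kappa(\fl)>0$.

The copy of $\mathfrak{sl}_2$ attached to a long root of $\fl$ is
$\theta$-stable, and it contains a non-zero triple $(e,h,f)$. The weight space
$\fl_1$ is non-zero, and it centralizes $e$ because $\fl_3=0$. It carries the
symplectic form $\langle f,[x,y]\rangle$, formed with the Killing form, and
$\theta$ reverses the sign of this form. So the two eigenspaces of $\theta$ in
$\fl_1$ are both Lagrangian. Therefore $\fl_1\cap\fk\ne0$ and $\ell(e)>0$.

\subsection{The best partitions}\label{partitions}
We turn to $(GL_n,SO_n)$. A nilpotent symmetric matrix $e$ of Jordan type
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is an orthogonal sum of Jordan
blocks $S_i$, and we may choose a triple preserving each block. The space
$\mathrm{End}_e(S_i)$ consists of polynomials in $e$, which are symmetric. For
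$i<j$ transposition exchanges $\mathrm{Hom}_e(S_j,S_i)$ and
$\mathrm{Hom}_e(S_i,S_j)$. So $\fk^e$ has the same weights as
$\bigoplus_{i<j}\mathrm{Hom}_e(S_j,S_i)$, and
\begin{equation*}
2\ell(e)=\sum_{i<j}(\lambda_i-1)\lambda_j
=\binom n2-\sum_{(i,j)\in\lambda}(i+j-2),
\end{equation*}
the last sum being over the boxes of the Young diagram.

List the values of $i+j-2$, for all $i,j\ge1$, in increasing order. The list is
$0,1,1,2,2,2,\dots$, which is the sequence $d(0),d(1),d(2),\dots$. Hence
$\ell(e)\le\kappa_n$. Equality holds when $\Delta_d\subset\lambda\subset
\Delta_{d+1}$ for some $d$, where $\Delta_d=(d,d-1,\dots,1)$. In particular
$\kappa(\mathfrak{gl}_n)=\kappa_n$.

We need a compatible choice of such partitions. Put $T_d=d(d+1)/2$ and
$R(n)=n-d(n)$. Define $\lambda(n)$ recursively: $\lambda(0)$ is empty, and
$\lambda(n)$ consists of a first row $d(n)$ followed by $\lambda(R(n))$. If
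$d=d(n)\ge1$, then $T_{d-1}\le R(n)\le T_d$. It follows by induction that
$\lambda(T_d)=\Delta_d$, and that $\lambda(n)$ is a partition with
$\Delta_{d(n)}\subset\lambda(n)\subset\Delta_{d(n)+1}$. So $\ell(e)=\kappa_n$
for $e$ of type $\lambda(n)$.

We claim that, in the dominance order,
\begin{equation}\label{dom}
\lambda(n_1+\dots+n_l)\le\lambda(n_1)+\dots+\lambda(n_l),
\end{equation}
the partitions on the right being added row by row. If $d=d(n)$ and
$d'=d(n')$, then
\begin{equation*}
n+n'\le T_{d+1}+T_{d'+1}-2<T_{d+1}+T_{d'+1}+dd'-1=T_{d+d'+1}.
\end{equation*}
Hence $d(n+n')\le d(n)+d(n')$, so $R$ is superadditive. It is also
non-decreasing, and therefore all its iterates $R^r$ are superadditive. The
first $r$ rows of $\lambda(n)$ contain $n-R^r(n)$ boxes, and \eqref{dom}
follows.

\subsection{Proof of Theorem \ref{matrices}}
Take for $\fa$ the diagonal matrices. Then $\fg_s=\prod_{C\in\mathcal
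C_s}\mathfrak{gl}_{|C|}$, the group $M$ is finite, and $c(\gamma)=0$. The
inequality follows from Theorem \ref{bound}(a) and \ref{partitions}.

Now let $\gamma$ be diagonal with even jumps, so that $a=\gamma$ and $w=1$. Let
$s_1<\dots<s_k$ be the jumps, and let $s_0=0$. Whatever triples we choose, all
$\tau_i$ equal $1$ and (C1) holds. We construct the triples by descending
induction, so that (C2) holds and $e_i$ has type $\lambda(|C|)$ on $\C^C$ for
each $C\in\mathcal C_{s_i}$. We start with $e_k=0$, which gives (C3).

Suppose that $e_{i+1}$ has been chosen. Let $C\in\mathcal C_{s_i}$ be the union
of the classes $C_1,\dots,C_l\in\mathcal C_{s_{i+1}}$, and let $\xi$ be the
restriction of $a_{s_{i+1}}+e_{i+1}$ to $\C^C$. It has distinct eigenvalues
$y_1,\dots,y_l$, with Jordan types $\lambda^j=\lambda(|C_j|)$. For $z\in\C$
consider multiplication by $x$ on
\begin{equation*}
\bigoplus_r\C[x]\Big/\prod_{j=1}^l(x-zy_j)^{\lambda^j_r}.
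\end{equation*}
This operator is self-adjoint for the residue pairing, which is non-degenerate
for all $z$. Choosing orthonormal bases near $z=0$, we obtain a continuous
family of symmetric matrices. For $z\ne0$ the matrix is similar to $z\xi$, and
similar complex symmetric matrices are conjugate under the orthogonal group.
For $z=0$ it is nilpotent of type $\sum_j\lambda^j$.

The closure order on the $O_{|C|}$-orbits of nilpotent symmetric matrices is
the dominance order \cite{Oht86}. By \eqref{dom}, the closure of $\C^\times
O_{|C|}\cdot\xi$ therefore contains a nilpotent matrix of type $\lambda(|C|)$.
This closure is the union of the closure of $\C^\times SO_{|C|}\cdot\xi$ and
its conjugate by a reflection. So the closure of $\C^\times SO_{|C|}\cdot\xi$
also contains a nilpotent $e$ of that type.

Complete $e$ to a triple, and let $E$ be the space of symmetric matrices on
$\C^C$. By \ref{review} the set $SO_{|C|}\cdot(e+E_{<2})$ is an open
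neighborhood of $e$, stable under $\C^\times\times SO_{|C|}$. It therefore
contains $\xi$. After conjugating the triple we have $\xi\in e+E_{<2}$. The sum
of these triples over all $C\in\mathcal C_{s_i}$ is the required
$(e_i,h_i,f_i)$.

For the resulting chain all $\phi(v)$ are zero and all $\epsilon_i$ are even.
Its weight is thus $\sum_i\epsilon_i\sum_{C\in\mathcal C_{s_i}}\kappa_{|C|}$,
which is the integral in the statement. By Theorem \ref{main} the upper bound
is attained.

\begin{thebibliography}{GKM06}

\bibitem[Bez96]{Bez96}
R.~Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag
manifolds}, Math. Res. Lett. \textbf{3} (1996), 185--189.

\bibitem[DeB02]{DeB02}
S.~DeBacker, \emph{Homogeneity results for invariant distributions of a
reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35}
(2002), 391--422.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
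troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[GKM06]{GKM06}
M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Purity of equivalued affine
Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.

\bibitem[HM24]{HM24}
T.~Hameister and B.~Morrissey, \emph{The Hitchin fibration for symmetric
pairs}, arXiv:2407.00961.

\bibitem[KL88]{KL88}
D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag
manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[KM03]{KM03}
J.-L.~Kim and F.~Murnaghan, \emph{Character expansions and unrefined minimal
$K$-types}, Amer. J. Math. \textbf{125} (2003), 1199--1234.

\bibitem[KR71]{KR71}
B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[Oht86]{Oht86}
T.~Ohta, \emph{The singularities of the closures of nilpotent orbits in
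certain symmetric pairs}, T\^ohoku Math. J. (2) \textbf{38} (1986), 441--468.

\bibitem[Pol15]{Pol15}
J.~K.~C. Pol\'ak, \emph{Dimensions of affine Springer fibers for some
$\mathrm{GL}_n$ symmetric spaces}, arXiv:1506.04703.

\bibitem[Ste65]{Ste65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ.
Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Tsa15]{Tsa15}
C.-C.~Tsai, \emph{Inductive structure of Shalika germs and affine Springer
fibers}, arXiv:1512.00445.

\bibitem[Vin76]{Vin76}
\`E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Izv. Akad.
Nauk SSSR Ser. Mat. \textbf{40} (1976), 488--526.

\bibitem[Wal95]{Wal95}
J.-L.~Waldspurger, \emph{Homog\'en\'eit\'e de certaines distributions sur les
groupes $p$-adiques}, Publ. Math. IH\'ES \textbf{81} (1995), 25--72.

\end{thebibliography}
\end{document}
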